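\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\G{\Gamma}
\def\a{\alpha}
\def\g{\gamma}
\def\sm{\setminus}
\def\scrc{\mathcal{C}}
\def\scre{\mathcal{E}}
\def\xc{X(\scrc)}

\begin{document}

\title{$L^2$--Betti numbers of arbitrary regular covers of plane curve complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl, Leidy and Maxim proved that the $L^2$--Betti numbers of a plane curve complement are concentrated in degree two, provided that the curve is transverse to the line at infinity and the cover dominates the total linking cover. We remove both hypotheses and compute the $L^2$--Betti numbers for every curve and every infinite regular cover. The first one vanishes unless the cover is finite on the fibers of a pencil, and then it is a normalized orbifold Euler characteristic. We deduce an asymptotic formula for the Betti numbers of finite regular covers. It holds over $\Q$ without restriction, and over $\F_p$ when the Cheeger constants tend to zero.
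\end{abstract}

\maketitle

\section{Introduction}

Let $\scrc\subset\C^2$ be a reduced algebraic curve and put $\xc=\C^2\sm\scrc$. An epimorphism $\a:\pi_1(\xc)\to\G$ determines a regular cover, and with it the $L^2$--Betti numbers $b_j^{(2)}(\xc,\a)$. The facts that we need about these numbers are collected in Section \ref{sec:l2}.

Motivated by the case of hyperplane arrangements \cite{DJL07}, Friedl, Leidy and Maxim \cite[Theorem~1.1]{FLM09} proved that
\begin{equation}\label{eq:flm}
b_j^{(2)}(\xc,\a)=0\ \text{ for } j\ne2,\qquad b_2^{(2)}(\xc,\a)=\chi(\xc).
\end{equation}
They assume that $\scrc$ is transverse to the line at infinity and that $\a$ is \emph{admissible}, which means that the map to $\Z$ sending all meridians to $1$ factors through $\a$. We will drop both assumptions.

By a \emph{surface} we mean a smooth connected quasi--projective complex surface. A \emph{pencil} on a surface $X$ is a surjective morphism $f:X\to S$ to a smooth curve whose general fiber $F$ is connected. For $X=\xc$ we have $S\subset\PP^1$, and $f$ is a pencil of plane curves in the classical sense. Given an epimorphism $\a:\pi_1(X)\to\G$, the group $K=\a(\pi_1(F))$ is normal in $\G$. We call $f$ an \emph{$\a$--pencil} if $K$ is finite.

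For $s\in S$ let $m_s$ be the greatest common divisor of the multiplicities in the fiber over $s$. A small loop around $s$ defines a conjugacy class in $\G/K$, whose order $n_s$ divides $m_s$ (see Section \ref{sec:pencils}). For an $\a$--pencil we put
\[
\beta(f,\a)=\frac1{|K|}\Big(-\chi(S)+\sum_{s\in S}\Big(1-\frac1{n_s}\Big)\Big).
\]

Here is the main result.

\begin{theorem}\label{mainthm}
Let $\scrc\subset\C^2$ be any reduced algebraic curve and let $\a:\pi_1(\xc)\to\G$ be any epimorphism onto an infinite group. Then $\xc$ has at most one $\a$--pencil. Put $\beta=\beta(f,\a)$ if there is an $\a$--pencil $f$, and $\beta=0$ otherwise. Then
\[
b_j^{(2)}(\xc,\a)=\begin{cases}\beta,&j=1,\\ \chi(\xc)+\beta,&j=2,\\ 0,&j\ne1,2.\end{cases}
\]
The uniqueness statement and the formula for $j=1$ hold for every surface.
\end{theorem}

The term $\beta$ can appear as soon as either hypothesis of \cite{FLM09} fails. For the curve $(xy-1)(xy-2)=0$ and $\a=\mathrm{id}$, the pencil $xy$ gives $b_1^{(2)}=1$ and $b_2^{(2)}=2$. For Zariski's sextic $f_2^3+f_3^2=0$, placed transversely to the line at infinity, and the quotient $\Z/2*\Z/3$, the pencil $f_2^3/f_3^2$ gives $b_1^{(2)}=\frac16$.

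\begin{corollary}\label{cor}
Let $\scrc$ and $\a$ be as in Theorem \ref{mainthm}.
\begin{enumerate}
\item All $b_j^{(2)}(\xc,\a)$ are rational. They are integers if $\G$ is torsion--free.
\item If $\scrc$ is irreducible and $\G$ is torsion--free, then \eqref{eq:flm} holds.
\item If $\scrc$ is transverse to the line at infinity, and the meridian of that line has infinite order in $\G$, then \eqref{eq:flm} holds.
\end{enumerate}
\end{corollary}

Part (1) answers Atiyah's rationality question for these spaces. Part (3) contains \cite[Theorem~1.1]{FLM09}, because the meridian at infinity has total linking number $-\deg\scrc$.

The theorem of \cite{FLM09} was extended by Maxim \cite{Ma14} to hypersurfaces in general position at infinity. Curves which are not transverse at infinity were studied in \cite{EM18,CE20}, for the quotients given by the rational derived series. For free abelian $\G$ the role of pencils is known from Arapura's work \cite{Ar97}.

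The model for Theorem \ref{mainthm} is the fibration theorem of Gromov \cite{Gr89} and Arapura--Bressler--Ramachandran \cite{ABR92} for compact K\"ahler manifolds, developed further by Napier and Ramachandran \cite{NR95,NR09}. We follow its outline: find $L^2$ holomorphic forms, show that their wedge products vanish, and integrate the resulting foliation. In our setting the forms need not be exact, the cover need not have bounded geometry, and a cohomology class may have residues along the curve. We deal with all three points using a Hodge index theorem on the cover. Related negativity statements for divisors in infinite covers appear in \cite{No83,Ca98,Di13}.

We now turn to finite groups, where we can also allow coefficients of positive characteristic. Write $\F_0=\Q$ and $\beta_0(f,\a)=\beta(f,\a)$. For a prime $p$ put
\[
\beta_p(f,\a)=\beta(f,\a)+\frac1{|K|}\sum_{s\,:\ p\mid (m_s/n_s)}\frac1{n_s}.
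\]
Let $\beta_p(\a)$ be the supremum of $0$ and of the numbers $\beta_p(f,\a)$, over all pencils $f$. Fix a finite presentation of $\pi_1(\xc)$ whose relators have total length $\ell$. For $T\subset\G$ let $\partial T$ be the set of edges of the Cayley graph with exactly one endpoint in $T$. The Cheeger constant is
\[
h(\a)=\min\{|\partial T|/|T| : 0<|T|\le|\G|/2\}.
\]

\begin{theorem}\label{mainthm2}
Let $\scrc\subset\C^2$ be a reduced algebraic curve. For an epimorphism $\a$ from $\pi_1(\xc)$ onto a finite group of order $N\ge2$, with associated cover $Y$, put
\[
\epsilon_p(\a)=\frac{b_1(Y;\F_p)}{N}-\beta_p(\a).
\]
Then $\epsilon_p(\a)\ge0$, and the following hold.
\begin{enumerate}
\item $\epsilon_0(\a)\to0$ as $N\to\infty$, uniformly in $\a$.
\item $\epsilon_p(\a)\le(4\ell^2+10)\,h(\a)$ for every prime $p$.
\end{enumerate}
\end{theorem}

The covers are not required to form a tower. The constant $h(\a)$ tends to zero, for example, when the groups have cyclic quotients whose orders tend to infinity, which is the finite counterpart of admissibility. For towers of cyclic covers, formulas of this kind, including the contribution of multiple fibers, were obtained by Li and Liu \cite{LL21}. The proof of (2) combines Theorem \ref{mainthm} with Lackenby's method \cite{Lac09} of cutting cocycles along a small boundary.

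\section{$L^2$--Betti numbers}\label{sec:l2}

\subsection{The first $L^2$--Betti number and cocycles}

We refer to \cite[Chapters~1 and~6]{Lu02} for von Neumann dimension and for the following facts. Let $X$ have the homotopy type of a finite connected complex, let $G=\pi_1(X)$, and let $\a:G\to\G$ have infinite image. The numbers $b_j^{(2)}(X,\a)$ do not change if $\G$ is replaced by the image of $\a$. Their alternating sum is $\chi(X)$, and $b_0^{(2)}(X,\a)=0$.

Put $V=\ell^2(\G)$, with $G$ acting on the left through $\a$. Dimensions are taken with respect to the right action of $\G$. The cocycles
\[
Z^1(G;V)=\{z:G\to V \mid z(gg')=z(g)+gz(g')\}
\]
form a Hilbert $\G$--module, by evaluation on a finite generating set. Each cocycle defines an affine action $v\mapsto gv+z(g)$. Let $B^1$ be the space of coboundaries $g\mapsto gv-v$, and let $\mathcal H$ be its orthogonal complement. Since $V$ has no invariant vectors, we have
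\begin{equation}\label{eq:cocycles}
b_1^{(2)}(X,\a)=\dim\mathcal H=\dim Z^1(G;V)-1 .
\end{equation}
We also denote this number by $b_1^{(2)}(G,\a)$.

\begin{lemma}\label{lem:cocycles}
\begin{enumerate}
\item If $G'$ is finitely presented and $\iota:G'\to G$ has image of finite index, then $b_1^{(2)}(G',\a\iota)\ge b_1^{(2)}(G,\a)$.
\item Suppose that $b_1^{(2)}(G,\a)>0$ and that $\mu_1,\dots,\mu_r\in G$ have images of infinite order. Then there is a cocycle $z\notin\overline{B^1}$ in whose affine action each $\mu_i$ has exactly one fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $z$ vanishes on $\iota(G')$, then the affine action has a finite orbit. So $z(g)=gv-v$ for some $v$. The vector $v$ is fixed by an infinite subgroup of $\G$, and hence is zero. Thus pulling back cocycles is injective, and \eqref{eq:cocycles} applies.

(2) Let $P_i$ be the spectral projection of the unitary operator $\a(\mu_i)$ for an arc around $1$. Since $\a(\mu_i)$ has infinite order, $\dim P_iV$ is the normalized length of the arc. For short arcs the equivariant map
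\[
\mathcal H\to\bigoplus_iP_iV,\qquad z\mapsto(P_iz(\mu_i))_i,
\]
therefore has a non--zero element $z$ in its kernel. The operator $\a(\mu_i)-1$ is injective on $V$ and invertible on $\ker P_i$. So $\mu_iv+z(\mu_i)=v$ has exactly one solution.
\end{proof}

\subsection{The Hodge index theorem in infinite volume}

We use $L^2$ Hodge theory on complete K\"ahler manifolds \cite[\S1]{Gr91}. A closed $L^2$ form is the sum of its harmonic projection and an $L^2$ limit of forms $d\varphi$ with $\varphi$ compactly supported. Harmonic $L^2$ forms are closed. The space of these forms is preserved by the decomposition into types and by contraction with the K\"ahler form. We write $dd^c=\frac i\pi\partial\bar\partial$.

\begin{lemma}\label{lem:hodge}
Let $(M,\omega)$ be a connected complete K\"ahler manifold of complex dimension two and infinite volume. Let $\eta$ be a smooth closed real $(1,1)$--form in $L^2$.
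\begin{enumerate}
\item We have $\int_M\eta\wedge\eta\le0$.
\item If $\eta$ has compact support and $\int\eta\wedge\eta=\int\eta\wedge\omega=0$, then $\eta=dd^cg$ for a smooth real function $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that a real $(1,1)$--form $\sigma$ with $\sigma\wedge\omega=0$ satisfies $\sigma\wedge\sigma=-|\sigma|^2\,d\mathrm{vol}$.

(1) The harmonic projection $\sigma$ of $\eta$ is a real $(1,1)$--form, and $\int\eta^2=\int\sigma^2$ by Stokes' theorem. The contraction of $\sigma$ with $\omega$ is a harmonic $L^2$ function. It is therefore constant, and it vanishes because the volume is infinite. Hence $\int\sigma^2=-\|\sigma\|^2$.

(2) Since $\int\eta\wedge\omega=0$, the Poincar\'e inequality on a bounded connected domain containing the support of $\eta$ gives
\[
\Big|\int\varphi\,\eta\wedge\omega\Big|\le c\,\|d\varphi\|\qquad\text{for all }\varphi\in C_c^\infty(M).
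\]
The Riesz representation theorem and elliptic regularity now give a smooth $g$ with $dg\in L^2$ and $dd^cg\wedge\omega=\eta\wedge\omega$. Put $\sigma=\eta-dd^cg$. Then $\sigma$ is closed, $\sigma\wedge\omega=0$, and $\int\sigma\wedge\eta=0$. If $\rho\in C_c^\infty(M)$ equals $1$ on the support of $\eta$, then
\[
\|\rho\sigma\|^2=\int\rho^2\sigma\wedge dd^cg=-\int2\rho\,d\rho\wedge d^cg\wedge\sigma
\le c'\sup|d\rho|\,\|dg\|\,\|\rho\sigma\|.
\]
By completeness there are such functions $\rho$ which exhaust $M$ and have $\sup|d\rho|\to0$. Hence $\sigma=0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm} and Theorem \ref{mainthm2}}

\subsection{Pencils and their topology}\label{sec:pencils}

We use two standard facts. A dominant morphism of varieties is a topological fiber bundle over a dense Zariski open set \cite[Corollaire~5.1]{Ve76}. A dominant morphism of smooth connected varieties induces a map of fundamental groups with image of finite index, and this map is onto for an open immersion \cite[Lemma~1.5]{No83}.

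Let $f:X\to S$ be a pencil, let $G=\pi_1(X)$, and let $\Phi\subset G$ be the image of $\pi_1(F)$. Choose a Zariski open $S^\circ\subset S$ over which $f$ is a bundle. The group $G$ is obtained from $\pi_1(f^{-1}(S^\circ))$ by killing the meridians of the components of the remaining fibers. If such a component has multiplicity $m$ and lies over $s$, its meridian maps to the $m$--th power of a loop $\g_s$ around $s$. Hence $\Phi$ is a finitely generated normal subgroup, and
\begin{equation}\label{eq:orb}
Q:=G/\Phi=\pi_1(S^\circ)/\langle\!\langle\g_s^{m_s} : s\in S\sm S^\circ\rangle\!\rangle
\end{equation}
is the orbifold fundamental group of $S$. An epimorphism $\a:G\to\G$ induces a map $Q\to\G/K$, and $n_s$ is the order of the image of $\g_s$. We identify pencils which differ by an isomorphism of the base.

Call an irreducible algebraic curve in $X$ \emph{$\a$--finite} if the fundamental group of its smooth locus has finite image in $\G$. We keep the letter $\a$ for pullbacks of $\a$ to other spaces. The next lemma is a two--dimensional version of the construction of Shafarevich maps by Koll\'ar \cite{Ko93} and Campana.

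\begin{lemma}\label{lem:pencils}
Let $X$ be a surface and let $\a:\pi_1(X)\to\G$ have infinite image.
\begin{enumerate}
\item An $\a$--pencil contracts every $\a$--finite curve. In particular there is at most one $\a$--pencil.
\item If $X_1\to X$ is a dominant morphism of surfaces and $X_1$ has an $\a$--pencil, then so does $X$.
\item If $X$ contains uncountably many $\a$--finite curves, then it has an $\a$--pencil.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a curve dominates $S$, then the fundamental group of its smooth locus has image of finite index in $Q$. Its image in the infinite group $\a(G)/K$ is therefore infinite. For uniqueness, apply this to the general fibers of a second $\a$--pencil.

(2) Choose a dense Zariski open $X^\circ\subset X$ and a connected finite regular cover $X_2\to X^\circ$ which factors through $X_1$. The Stein factorization of the map from $X_2$ to the base of the given pencil is an $\a$--pencil on $X_2$. By (1) it is preserved by the deck group, so it descends to a pencil on $X^\circ$. The general fiber of this pencil is finitely covered by an $\a$--finite curve, and so is $\a$--finite.

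Now blow up points of $X$ until the pencil extends to a morphism. This does not change the fundamental group, and we get an $\a$--pencil on the blow--up. By (1) it contracts the exceptional curves. So it was already a morphism on $X$.

(3) The Hilbert scheme of a projective compactification of $X$ has countably many components. So there is an irreducible family of distinct irreducible curves in $X$, with base $T$ of positive dimension, whose $\a$--finite members are Zariski dense in $T$. After shrinking $T$, the smooth loci of the members form a fiber bundle over $T$, and so all members are $\a$--finite. Restrict this bundle to a smooth connected curve in $T$. The total space is a surface with an $\a$--pencil, and it dominates $X$. Now apply (2).
\end{proof}

\begin{proposition}\label{prop:value}
Let $X$ be a surface and let $\a:\pi_1(X)\to\G$ be an epimorphism onto an infinite group. If $f$ is an $\a$--pencil, then $b_1^{(2)}(X,\a)=\beta(f,\a)$.
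\end{proposition}

\begin{proof}
The group $\Phi_0=\Phi\cap\ker\a$ is finitely generated and normal in $G$. A cocycle $z$ restricts to a $G$--equivariant homomorphism $\Phi_0\to V$. Its image spans an invariant subspace of $\ell^2(\G)$ of finite complex dimension, which must be zero. So $z|_\Phi$ factors through the finite group $K$, and is the coboundary of a unique vector orthogonal to $V^K$. After subtracting this coboundary, $z$ comes from $Z^1(Q;V^K)$. Since $\dim V^K=1/|K|$, formula \eqref{eq:cocycles} gives
\[
b_1^{(2)}(X,\a)=\dim Z^1(Q;V^K)-\frac1{|K|}.
\]

If $S$ is not compact, then $Q$ is the free product of a free group of rank $1-\chi(S)$ and the cyclic groups $\langle\g_s\rangle$. A cocycle takes arbitrary values on the free generators. Its value on $\g_s$ is any vector orthogonal to the fixed space of $\g_s$, and that space has dimension $1/(n_s|K|)$. Therefore
\begin{equation}\label{eq:dim}
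\dim Z^1(Q;V^K)=\frac1{|K|}\Big(1-\chi(S)+\sum_s\Big(1-\frac1{n_s}\Big)\Big).
\end{equation}

If $S$ is compact, then $Q$ is the quotient of such a free product, with $2-\chi(S)$ free generators, by one relator $r=\prod[a_i,b_i]\prod\g_s$. The cocycles of $Q$ form the kernel of the map $z\mapsto z(r)\in V^K$. Let $v$ be orthogonal to the image of this map. Testing with cocycles which are non--zero on a single generator, and going through $r$ from left to right, we find that $v$ is fixed by all generators. So $v=0$ and the image is dense. Thus \eqref{eq:dim} holds in this case too.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

The affine surface $\xc$ has the homotopy type of a finite $2$--complex. So its $L^2$--Betti numbers are determined by $b_1^{(2)}$ and the Euler characteristic. By Lemma \ref{lem:pencils} (1) and Proposition \ref{prop:value}, it suffices to prove the following.

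\begin{theorem}\label{thm:exist}
Let $X$ be a surface and let $\a:\pi_1(X)\to\G$ be an epimorphism onto an infinite group. If $b_1^{(2)}(X,\a)>0$, then $X$ has an $\a$--pencil.
\end{theorem}

Write $X=\bar X\sm D$, where $\bar X$ is smooth and projective and $D=\bigcup D_i$ is a divisor with simple normal crossings. Let $\mu_i$ be a meridian of $D_i$. Let $e_i$ be the order of $\a(\mu_i)$ if this is finite, and let $e_i=1$ otherwise.

By Kawamata's covering lemma \cite[Proposition~4.1.12]{Laz04} there is a finite morphism from a smooth projective surface onto $\bar X$ under which each $D_i$ pulls back to $e_iD_i'$, where $\sum D_i'$ has simple normal crossings. By Lemma \ref{lem:cocycles} (1) and Lemma \ref{lem:pencils} (2) we may replace $X$ by its preimage, and $\G$ by the image of the new fundamental group. We can therefore assume that each $\a(\mu_i)$ is either trivial or of infinite order. Write $D=D^0\cup D^\infty$ accordingly.

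Now $\a$ factors through the fundamental group of $X'=\bar X\sm D^\infty$. Let $M\to X'$ be the associated $\G$--cover. The Poincar\'e metric \cite[\S3]{Zu79} is a complete K\"ahler metric $\omega$ of finite volume on $X'$, with $\omega\ge\omega_0$ for some K\"ahler metric $\omega_0$ on $\bar X$. Its lift to $M$ is complete and has infinite volume.

\begin{lemma}\label{lem:area}
If $M$ contains uncountably many irreducible closed analytic curves of finite area, then $X$ has an $\a$--pencil.
\end{lemma}

\begin{proof}
Let $L$ be such a curve. Its stabilizer in $\G$ acts freely, properly and isometrically on it, and so is finite.

Let $B'\Subset B$ be coordinate balls in $X'$. By Lelong's inequality, every sheet over $B$ in which $L$ meets the lift of $B'$ contributes a definite amount to the area of $L$. So there are finitely many such sheets, and the image $C$ of $L$ is a closed analytic curve in $X'$. It has finite $\omega_0$--area. By Bishop's extension theorem for analytic sets of finite volume \cite{Bi64}, its closure in $\bar X$ is analytic, and hence algebraic.

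The image in $\G$ of the fundamental group of the smooth locus of $C$ is conjugate to the stabilizer of $L$. So $C\cap X$ is $\a$--finite, unless $C\subset D$. Each $C$ arises from only countably many $L$. Lemma \ref{lem:pencils} (3) now applies.
\end{proof}

\begin{lemma}\label{lem:form}
If $M$ carries a non--zero closed holomorphic $1$--form $u$ in $L^2$, then $X$ has an $\a$--pencil.
\end{lemma}

\begin{proof}
For $\g\in\G$ put $u_\g=\g^*u$, and let
\[
\theta=\sum_{\g\in\G}i\,u_\g\wedge\bar u_\g .
\]
By the Cauchy estimates the series converges locally with all derivatives. It descends to a smooth closed semipositive form on $X'$, and
\[
\int_{X'}\theta\wedge\omega=\int_Mi\,u\wedge\bar u\wedge\omega<\infty.
\]

We first show that $\int_{X'}\theta^2<\infty$. As $\theta$ has finite mass with respect to $\omega_0$, its extension by zero is a closed positive current on $\bar X$, by the Skoda--El Mir theorem \cite[III.2.3]{De12}. Let $\pi:\bar X\to\PP^2$ be a finite morphism and put $\Theta=\pi_*\theta$. Outside some curve $B\subset\PP^2$ the current $\Theta$ is smooth, and $\pi^*\Theta\ge\theta$ outside $\pi^{-1}(B)$. Convolving $\Theta$ with an approximate identity on $PGL_3(\C)$ gives smooth closed semipositive forms in the class $[\Theta]$. They converge to $\Theta$ pointwise outside $B$. Fatou's lemma yields
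\[
\int_{X'}\theta^2\le\deg\pi\int_{\PP^2\sm B}\Theta^2\le\deg\pi\cdot[\Theta]^2<\infty .
\]

We now change the metric to $\omega'=\omega+\theta$. This is again a complete K\"ahler metric of infinite volume on $M$. Each $u_\g$ is bounded with respect to $\omega'$, because $i\,u_\g\wedge\bar u_\g\le\omega'$. It is also in $L^2$, because
\[
\int_Mi\,u_\g\wedge\bar u_\g\wedge\omega'=\int_{X'}\theta\wedge(\omega+\theta)<\infty.
\]
So $\eta=i\,u\wedge\bar u+i\,u_\g\wedge\bar u_\g$ is a closed real $(1,1)$--form which is in $L^2$ for $\omega'$. Lemma \ref{lem:hodge} (1) gives
\[
0\ge\int_M\eta^2=2\int_M(u\wedge u_\g)\wedge\overline{(u\wedge u_\g)} .
\]
The last integrand is non--negative. Hence $u\wedge u_\g=0$ for all $\g$.

If every $u_\g$ were a constant multiple of $u$, the constants would have modulus one and $|u|$ would be $\G$--invariant. This is impossible for a non--zero $L^2$ form. So for some $\g$ we have $u_\g=gu$ with $g$ a non--constant meromorphic function. Differentiating gives $dg\wedge u=0$.

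Let $M^\circ$ be the set where $g$ is holomorphic and both $dg$ and $u$ are non--zero. Its complement is analytic. On $M^\circ$ we have $u=a\,dg$, where $a$ is holomorphic and nowhere zero. Since $da\wedge dg=0$, the function $a$ is locally constant on the fibers of $g$. Choose a holomorphic section $\sigma:\Delta\to M^\circ$ of $g$ over a disk, and let $L_t$ be the connected component of $g^{-1}(t)\cap M^\circ$ through $\sigma(t)$. The union of the $L_t$ is open, and Fubini's theorem gives
\[
\int_\Delta|a(\sigma(t))|^2\Big(\int_{L_t}\omega\Big)\,i\,dt\wedge d\bar t\ \le\ \int_Mi\,u\wedge\bar u\wedge\omega<\infty .
\]
So $L_t$ has finite area for almost every $t$. Its closure in $M$ is an irreducible component of the zero divisor of $g-t$. We conclude by Lemma \ref{lem:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
There are two cases.

\medskip
\emph{Case 1: every cocycle vanishes on the meridians of $D^0$.}
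Then every cocycle factors through $\pi_1(X')$, and so $b_1^{(2)}(X',\a)>0$. Apply Lemma \ref{lem:cocycles} (2) to the meridians of $D^\infty$. The resulting cocycle $z$ defines a flat bundle of affine Hilbert spaces over $X'$.

The local fundamental group of $X'$ at a point of $D^\infty$ is abelian and contains a conjugate of one of these meridians. It therefore fixes the unique fixed point of that element. So $\bar X$ has a finite open cover $\{U_j\}$ such that the affine bundle has a flat section $s_j$ over each $U_j\cap X'$.

Let $\{\rho_j\}$ be a subordinate partition of unity on $\bar X$ and put $s=\sum\rho_js_j$. On $U_k\cap X'$ we have
\[
\nabla s=\sum_jd\rho_j\otimes(s_j-s_k).
\]
The norm of $s_j-s_k$ is constant on each component of $U_j\cap U_k$. By compactness of $\bar X$, the form $\nabla s$ is bounded with respect to $\omega_0$, and hence with respect to $\omega$. As $X'$ has finite volume, $\nabla s$ is a closed $L^2$ form with values in the local system $V$. Equivalently, it is a closed scalar $L^2$ form on $M$.

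Suppose that its harmonic projection is zero. Then there are sections $s^{(n)}$ of the affine bundle with $\|\nabla s^{(n)}\|_{L^2}\to0$. View them as equivariant maps from the universal cover of $X'$ to $V$, and let $v_n$ be the average of $s^{(n)}$ over a fixed ball. The Poincar\'e inequality gives $gv_n+z(g)-v_n\to0$ for every $g\in\pi_1(X')$. This contradicts $z\notin\overline{B^1}$.

So $M$ has a non--zero harmonic $L^2$ form of degree one. Its $(1,0)$--part and the conjugate of its $(0,1)$--part are harmonic, and hence closed and holomorphic. One of them is non--zero, and Lemma \ref{lem:form} applies.

\medskip
\emph{Case 2: some cocycle $z$ is non--zero on a meridian of $D^0$.}
Let $\hat D\subset M$ be the preimage of $D^0$. Evaluating $z$ at $1\in\G$ gives a homomorphism from $\ker\a=\pi_1(M\sm\hat D)$ to $\C$. Let $c_E$ be its value on the meridian $\mu_E$ of an irreducible component $E$ of $\hat D$, and let $\G_E$ be the stabilizer of $E$. For $D_i\subset D^0$ we have $z(g\mu_ig^{-1})=gz(\mu_i)$, and therefore
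\[
\|z(\mu_i)\|^2=\sum_{E\text{ over }D_i}|\G_E|\,|c_E|^2 .
\]
In particular $c_E=0$ if $\G_E$ is infinite. If $D_i$ meets $D^\infty$, then $\G_E$ contains the image of a meridian of $D^\infty$, and so is infinite. It follows that $c$ is a non--zero element of $\ell^2(\scre)$, where $\scre$ is the set of compact irreducible components of $\hat D$.

The intersection numbers $E\cdot E'$ define a self--adjoint operator $I$ on $\ell^2(\scre)$. It is bounded, because $\scre$ has finitely many $\G$--orbits and each $E$ meets finitely many others. Perturbing $E'\in\scre$ to be transverse to $\hat D$ gives the relation $\sum_E(E\cdot E')\mu_E=0$ in $H_1(M\sm\hat D)$. Hence $Ic=0$. Passing to the real or imaginary part, we may assume that $c$ is real.

Let $W$ be a finite real combination of elements of $\scre$. By the Poincar\'e--Lelong formula there is a compactly supported function $\psi_W$ with
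\[
dd^c\psi_W=[W]-\eta_W,
\]
where $\eta_W$ is a smooth closed real $(1,1)$--form of compact support. We have $\int\eta_W^2=W\cdot W$ and $\int\eta_W\wedge\omega=\int_W\omega$. So Lemma \ref{lem:hodge} (1) shows that $I\le0$.

We now use the Perron--Frobenius argument. The off--diagonal entries of $I$ are non--negative. So every real $x\in\ker I$ satisfies
\[
0\ge\langle I|x|,|x|\rangle\ge\langle Ix,x\rangle=0,
\]
and therefore $I|x|=0$. Consequently, if $x$ vanishes at $E$, then it vanishes at all neighbors of $E$ in the dual graph of $\scre$. Let $\scre_0$ be a connected component of this graph on which $c\ne0$. Then the kernel of $I$ on $\ell^2(\scre_0)$ is a line, spanned by the positive function $|c|$.

The stabilizer of $\scre_0$ preserves this square--summable function, so its orbits in $\scre_0$ are finite. There are only finitely many of these orbits. Hence $\scre_0$ is finite, and so is its stabilizer. Thus
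\[
W_1=\sum_{E\in\scre_0}|c_E|\,E
\]
is a compact connected effective real divisor, with $W_1\cdot E=0$ for all $E\in\scre_0$. As $\G$ is infinite, it has translates $W_2,W_3$ such that $W_1,W_2,W_3$ are pairwise disjoint.

It remains to show that $W_1$ moves. For three disjoint divisors on a projective variety, compare Totaro \cite{To00}. Put $W=W_2-W_3$. Then $W\cdot W=0$ and $\int_W\omega=0$, so $\eta_W=dd^cg$ by Lemma \ref{lem:hodge} (2). The function $w=\psi_W+g$ satisfies $dd^cw=[W]$. It is pluriharmonic and non--constant on the connected manifold $M\sm(W_2\cup W_3)$, and it is constant on $W_1$.

Let $U$ be a neighborhood of $W_1$ which misses $W_2\cup W_3$ and deformation retracts onto $W_1$. The closed holomorphic form $\partial w$ has no periods on $U$. So $\partial w=d\tau$ for a non--constant holomorphic function $\tau$ on $U$ which vanishes on $W_1$. Write $\mathrm{div}(\tau)=W'+R$, where $W'$ is supported on $W_1$ and $R$ has no component in $W_1$. Then
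\[
0=\mathrm{div}(\tau)\cdot W_1=R\cdot W_1,
\]
so $R$ is disjoint from $W_1$. Choose a neighborhood $U'\Subset U$ of $W_1$ whose closure misses $R$. Then $|\tau|$ is bounded away from zero on $\partial U'$. Hence $\tau^{-1}(t)\cap U'$ is a non--empty compact curve for all small $t$, and Lemma \ref{lem:area} applies.
\end{proof}

Theorem \ref{mainthm} is now proved.

\begin{proof}[Proof of Corollary \ref{cor}]
The number $\beta$ is rational. If $\G$ is torsion--free and $f$ is an $\a$--pencil, then $K=1$ and all $n_s=1$, so $\beta=-\chi(S)$. This proves (1).

If $\scrc$ is irreducible, then $b_1(S)\le b_1(\xc)=1$, and so $-\chi(S)\le0$. Since $\beta\ge0$, this proves (2).

In (3) the meridian $\mu_\infty$ is central in $\pi_1(\xc)$. Indeed, it is central in the group of the Hopf link at infinity, which maps onto $\pi_1(\xc)$ \cite{Li82}. If $\beta>0$, then the group $Q$ in \eqref{eq:orb} is a non--elementary Fuchsian group, and so has trivial center. Then $\a(\mu_\infty)$ lies in the finite group $K$, contrary to the hypothesis.
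\end{proof}

\subsection{Proof of Theorem \ref{mainthm2}}

Put $X=\xc$ and $G=\pi_1(X)$, and let $f$ be a pencil on $X$. The image of $\pi_1(Y)$ in $Q$ is $Q'=\ker(Q\to\G/K)$. This is the orbifold fundamental group of a branched cover $S'\to S$, which has $N/(n_s|K|)$ points of multiplicity $m_s/n_s$ over $s$. By the Riemann--Hurwitz formula, $-\chi(S')=N\beta(f,\a)$. The standard presentation of $Q'$ now gives
\begin{equation}\label{eq:finite}
\dim_{\F_p}H^1(Q';\F_p)-N\beta_p(f,\a)\in\{1,2\}.
\end{equation}
Moreover $H^1(Q';\F_p)$ is the subspace of $H^1(Y;\F_p)$ of classes which vanish on $\Phi\cap\pi_1(Y)$. Hence $\epsilon_p(\a)\ge0$.

\medskip
\emph{Proof of (1).} Suppose that there are epimorphisms $\a_i$ with $N_i\to\infty$ and $\epsilon_0(\a_i)\ge\epsilon>0$. After passing to a subsequence, the kernels converge pointwise to the kernel of an epimorphism $\a:G\to\G$. If $H\subset G$ is finitely generated and $\a(H)$ is finite, then $H\cap\ker\a$ is finitely generated, and so
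\begin{equation}\label{eq:stable}
H\cap\ker\a_i=H\cap\ker\a\quad\text{for large }i.
\end{equation}
Taking $H=G$ shows that $\G$ is infinite.

L\"uck's approximation theorem \cite{Lu94} holds for any such convergent sequence of finite quotients, nested or not \cite{Ja19}. It says that
\[
b_1(Y_i;\Q)/N_i\to b_1^{(2)}(X,\a).
\]
The limit is at least $\epsilon$. By Theorem \ref{mainthm} it equals $\beta(f,\a)$ for an $\a$--pencil $f$. Apply \eqref{eq:stable} to $\Phi$, and to the preimages in $G$ of the finitely many groups $\langle\g_s\rangle\subset Q$ with $m_s>1$. This gives $\beta(f,\a_i)=\beta(f,\a)$ for large $i$. Hence $\limsup\epsilon_0(\a_i)\le0$, a contradiction.

\medskip
\emph{Proof of (2).} Let $\Sigma$ be the $\G$--cover of the presentation complex. Its vertex set is $\G$, and $\pi_1(\Sigma)=\pi_1(Y)$. All cochains and dimensions are now over $\F_p$. Put $b=b_1(Y;\F_p)$, $h=h(\a)$ and $c=\ell^2+1$. We may assume that $b/N\ge(4c+6)h$, since otherwise the claim holds.

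Let $T\subset\G$ be non--empty, with complement $T^c$. Call an edge \emph{interior} to $T$ if its endpoints, and all vertices of the $2$--cells containing it, lie in $T$. Let $Z_T$ be the space of cocycles supported on such edges, and let $H_T$ be its image in $H^1(\Sigma)$.

At most $c|\partial T|$ edges are interior to neither $T$ nor $T^c$. A cocycle which vanishes on these edges lies in $Z_T\oplus Z_{T^c}$, because no $2$--cell contains interior edges of both sets. Hence
\begin{equation}\label{eq:sum}
\dim(H_T+H_{T^c})\ge b-c|\partial T|.
\end{equation}

We claim that also
\begin{equation}\label{eq:side}
\dim H_T\ge b|T|/N-c|\partial T|.
\end{equation}
The space of all cocycles has dimension $b+N-1$. Choose that many edges on which the values of a cocycle can be prescribed freely. By averaging over $\G$, some translate of this set has at least $b|T|/N+|T|-1$ edges which start in $T$. Therefore
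\[
\dim Z_T\ge b|T|/N+|T|-1-c|\partial T|.
\]
A function on $\G$ whose coboundary lies in $Z_T$ is determined by its values on $T$. So the coboundaries in $Z_T$ form a space of dimension at most $|T|-1$, and \eqref{eq:side} follows.

Choose $A\subset\G$ with $0<|A|\le N/2$ and $|\partial A|=h|A|$. Call $T$ \emph{large} if $|T|\ge|A|/2$ and $|\partial T|\le2|\partial A|$. By \eqref{eq:side}, a large set satisfies $\dim H_T\ge3|\partial A|\ge3$.

Let $T,T'$ be disjoint large sets. Send each edge interior to $T$ or $T'$ to the evaluation functional in $Z_T^*$ or $Z_{T'}^*$, and send all other edges to the identity. This defines a homomorphism to a free product of finite groups,
\[
\lambda_{T,T'}:\pi_1(Y)\to Z_T^**Z_{T'}^*.
\]
All classes in $H_T+H_{T'}$ factor through it. Its image $\Lambda$ is not conjugate into a factor, since $H_T$ and $H_{T'}$ are both non--zero. It is neither $\Z$ nor $\Z/2*\Z/2$, since $\dim H_T\ge3$. By the Kurosh subgroup theorem, $\Lambda$ is a non--trivial free product which is virtually free of rank at least two. So $b_1^{(2)}(\Lambda,\mathrm{id})>0$, and $\Lambda$ has no non--trivial finite normal subgroup.

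By Lemma \ref{lem:cocycles} (1) we can apply Theorem \ref{thm:exist} to the surface $Y$ and the map $\lambda_{T,T'}$. We get a pencil $f_{T,T'}$ on $Y$ whose fiber group is killed by $\lambda_{T,T'}$. It is unique by Lemma \ref{lem:pencils} (1). If we replace $T$ and $T'$ by large subsets, the new homomorphism factors through the old one, and so the pencil does not change.

We claim that $f_{A,A^c}$ is invariant under every deck transformation $\g$. Its transform is $f_{\g A,\g A^c}$. If $|A\cap\g A|\ge|A|/2$, then $A\cap\g A$ and $A^c\cap\g A^c$ are large. Otherwise $A\cap\g A^c$ and $A^c\cap\g A$ are large. In either case both pencils equal the pencil of this pair of smaller sets, which proves the claim.

So $f_{A,A^c}$ descends to a pencil $f$ on $X$, and the classes in $H_A+H_{A^c}$ vanish on $\Phi\cap\pi_1(Y)$. By \eqref{eq:finite} and \eqref{eq:sum},
\[
b-c|\partial A|\le N\beta_p(f,\a)+2 .
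\]
Since $1\le|\partial A|\le hN/2$, we get $\epsilon_p(\a)\le(c+1)h$. Theorem \ref{mainthm2} is now proved.

\begin{remark}
\begin{enumerate}
\item The proof of Theorem \ref{mainthm2} works for every surface, and in particular for complements of projective plane curves.
\item The dependence on $p$ is necessary. Let $\scrc=\{y(x^2-y)=0\}$ and $f=x^2/y$, so that $S=\C\sm\{1\}$ and $m_0=2$. For the cyclic covers pulled back from $S$ we have $\beta_0(f,\a)=0$ and $\beta_2(f,\a)=1$.
\item Theorem \ref{mainthm2} (2) gives no decay for families of expanders. We do not know whether $\epsilon_p(\a)\to0$ as $N\to\infty$ for a fixed prime $p$ without a condition on the Cheeger constants.
\end{enumerate}
\end{remark}

\end{document}
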